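\documentclass[reqno,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{cit}[theorem]{Citation}
\newtheorem{observation}[theorem]{Observation}
\newtheorem*{mainA}{Theorem~\ref{thm:main}}
\newtheorem*{mainB}{Theorem~\ref{thm:cube}}
\newtheorem*{mainC}{Theorem~\ref{thm:lower}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\rips}{\mathcal{VR}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\st}{st}
\numberwithin{equation}{section}

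\begin{document}

\title[Lenses and Vietoris--Rips complexes]{Lenses, cube complexes, and the contractibility threshold for Vietoris--Rips complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We weaken both hypotheses in Zaremsky's criterion for an inclusion of Vietoris--Rips complexes to be a homotopy equivalence. The new hypotheses hold at large scales for the vertex set $X$ of any $n$-dimensional CAT(0) cube complex, and we show that $\rips_t(X)$ is contractible for all $t\ge\max\{n,\binom n2\}$. This covers every right-angled Artin group with its standard word metric. We then prove that the quadratic order is optimal: for some $c>0$ and all large $n$, there is a scale $t\ge cn^2$ at which $\rips_t(\Z^n)$ is not contractible. This disproves Zaremsky's conjecture that $\rips_t(\Z^n)$ is contractible for all $t\ge n$.
\end{abstract}

\maketitle

\section*{Introduction}

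For a metric space $X$, the simplices of the Vietoris--Rips complex $\rips_t(X)$ are the non-empty finite subsets of diameter at most $t$. One would like to read off from the metric the ranges of $t$ in which the homotopy type is constant, and in particular the scales at which the complex is contractible. The main theorem of Zaremsky's paper \cite[Theorem~3.5]{Zar22} does this under two hypotheses. The \emph{Morse Criterion} requires balls to be finite and forbids certain infinite chains of simplices. The \emph{Link Criterion} supplies a cone point in each descending link of a discrete Morse function. A second criterion, based on the same descending links, appears in \cite[Theorem~3.1]{Zar26}. For a different approach, through critical points of the diameter function, see M\'emoli--Wang \cite{MW}.

Here we work with the \emph{lens} of a finite set $F$, the set of points within $\diam(F)$ of every point of $F$. The \emph{Lens Criterion} asks that the subsets of the lens of diameter less than $\diam(F)$ form a contractible complex. The \emph{Chain Criterion} retains only the part of the Morse Criterion concerning chains, and is automatic when distances are integers.

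\begin{mainA}
Suppose $X$ satisfies the Chain Criterion and the Lens Criterion in the range $I\subseteq(0,\infty)$. Then $\rips_t(X)\to\rips_s(X)$ is a homotopy equivalence whenever $t<s$ and $(t,s]\subseteq I$, and $\rips_t(X)$ is contractible whenever $(t,\infty)\subseteq I$.
\end{mainA}

This contains both of Zaremsky's criteria, and is strictly more general even for finite spaces (Subsection~\ref{sec:compare}). Its proof is short. Its value is that a lens is an intersection of balls, and so can be studied geometrically. Doing this in cube complexes gives the following.

\begin{mainB}
Let $X$ be the vertex set of a CAT(0) cube complex of dimension at most $n$, where $n\ge1$, with the edge path metric. Then $X$ satisfies the Chain and Lens Criteria in the range $(\binom{n+1}2,\infty)$. Moreover, $\rips_t(X)$ is contractible for all $t\ge\max\{n,\binom n2\}$.
\end{mainB}

Neither local finiteness nor a group action is assumed. Even the case of $\Z^n$ with the standard word metric was left open in \cite{Zar22}. It was settled by Virk \cite{Vir25} with a cubic bound on $t$, which Zaremsky \cite{Zar26} lowered to $n^2+n-1$. Decker and Zaremsky \cite{DZ} have extended the latter method to affine Coxeter groups. For two-dimensional right-angled Artin groups with the standard word metric, contractibility was proved by Hulbert--Zaremsky \cite{HZ} for $t=2$ and by Li--S\'anchez Salda\~na \cite{LS} for all $t\ge2$. The question for general right-angled Artin groups is recorded as open in \cite{HZ}, although the answer is known for certain other generating sets \cite{Helly}. Theorem~\ref{thm:cube} answers it.

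Zaremsky conjectured in \cite{Zar26} that $\rips_t(\Z^n)$ is contractible for all $t\ge n$, and Gupta--Sarkar--Shukla \cite{GSS} proved this for $n\le5$. The same bound is predicted in \cite{HZ} for all $n$-dimensional right-angled Artin groups. In fact no subquadratic bound is possible.

\begin{mainC}
There is a constant $c>0$ such that, for every sufficiently large $n$, there is an integer $t\ge cn^2$ with $\widetilde H_*(\rips_t(\Z^n);\F_2)\ne0$.
\end{mainC}

Together these results determine, up to an absolute constant factor, the scale beyond which the Vietoris--Rips complexes of any right-angled Artin group are contractible (Corollary~\ref{cor:raag}).

Section~\ref{sec:tools} collects the topological tools. Sections~\ref{sec:chain} and~\ref{sec:lens} treat the two criteria, and Section~\ref{sec:cube} treats cube complexes. A reader interested only in the conjecture can pass directly from Section~\ref{sec:tools} to Section~\ref{sec:lower}. The consequences for groups are in Section~\ref{sec:groups}.

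\section{Topological tools}\label{sec:tools}

Let $K$ be a simplicial complex and $Z$ a space. A \emph{carrier} assigns to each simplex $\tau$ of $K$ a contractible subspace $C(\tau)\subseteq Z$, so that $C(\tau')\subseteq C(\tau)$ whenever $\tau'\subseteq\tau$. A map from a subcomplex of $K$ to $Z$ is \emph{carried} by $C$ if it sends each simplex $\tau$ of its domain into $C(\tau)$. The following is proved by induction on skeleta; see \cite[Lemma~10.1]{Bjo95}.

\begin{cit}[Carrier Lemma]
Every carried map on a (possibly empty) subcomplex extends to a carried map on $K$. Two carried maps on $K$ that agree on a subcomplex are homotopic relative to that subcomplex.
\end{cit}

\begin{cit}[{Nerve Theorem, \cite[Corollary~4G.3]{Hat02}}]
If every non-empty finite intersection of members of an open cover of a paracompact space is contractible, then the space is homotopy equivalent to the nerve of the cover.
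\end{cit}

\begin{cit}[{Smith's Theorem, \cite[Chapter~III]{Bre72}}]
If a finite $2$-group acts simplicially on a finite $\F_2$-acyclic complex, then its fixed set is $\F_2$-acyclic.
\end{cit}

We will also use that a $1$-Lipschitz retraction $X\to Y$ onto a subspace induces a simplicial retraction $\rips_t(X)\to\rips_t(Y)$. In this situation the homology of $\rips_t(Y)$ injects into that of $\rips_t(X)$.

\section{Vietoris--Rips complexes and the chain condition}\label{sec:chain}

Let $(X,d)$ be a non-empty metric space, with open balls $B_r(x)$ and closed balls $\overline B_r(x)$. We identify a simplex with its vertex set. Write $\rips_{<t}(X)$ for the complex of simplices of diameter less than $t$. The complex $\rips_\infty(X)$ of all simplices is contractible. For simplices $F$ and $F'$, write
\[
F\succ F'\quad\text{if}\quad \diam(F')<\diam(F)=\diam(F\cup F').
\]

\begin{definition}[Chain Criterion]
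The space $X$ satisfies the \emph{Chain Criterion in the range $I$} if there is no infinite sequence $F_1\succ F_2\succ\cdots$ with all diameters in $I$.
\end{definition}

This holds if the distances lying in $I$ form a well ordered set. For comparison, the Morse Criterion of \cite{Zar22} says that balls are finite and that there is no infinite sequence $\sigma_1\subsetneq\sigma_2\supsetneq\sigma_3\subsetneq\cdots$ of simplices in which each step up preserves the diameter and each step down lowers it.

\begin{observation}\label{obs:morse}
The Morse Criterion implies the Chain Criterion in every range.
\end{observation}

\begin{proof}
Suppose $F_1\succ F_2\succ\cdots$. Finite sets cannot shrink forever, so $F_{i+1}\not\subseteq F_i$ for infinitely many $i$. If $i_1<i_2<\cdots$ lists all such indices, then the Morse Criterion forbids the sequence
\[
F_{i_1}\subsetneq F_{i_1}\cup F_{i_1+1}\supsetneq F_{i_2}\subsetneq F_{i_2}\cup F_{i_2+1}\supsetneq\cdots.\qedhere
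\]
\end{proof}

\section{The Lens Criterion}\label{sec:lens}

\begin{definition}[Lens Criterion]
The \emph{lens} of a finite set $F\subseteq X$ of diameter $\delta>0$ is $L(F)=\bigcap_{f\in F}\overline B_\delta(f)$. The space $X$ satisfies the \emph{Lens Criterion at scale $\delta$} if $\rips_{<\delta}(L(F))$ is contractible for every such $F$. It satisfies the criterion \emph{in the range $I$} if it does so at every scale in $I$.
\end{definition}

Note that $\rips_\delta(L(F))$ is always contractible, since any point of $F$ is a cone point. The Lens Criterion lets us push a finite complex off its simplices of largest diameter, while keeping track of the new simplices that appear.

\begin{lemma}\label{lem:push}
Let $K$ be a finite subcomplex of $\rips_\delta(X)$, and suppose the Lens Criterion holds at scale $\delta$. Then the inclusion $K\to\rips_\delta(X)$ is homotopic, relative to $K\cap\rips_{<\delta}(X)$, to a map into a finite subcomplex $K^+\subseteq\rips_{<\delta}(X)$ with the following property. For each simplex $F'$ of $K^+$ not in $K$, there is a simplex $F$ of $K$ with $\diam(F)=\delta$ and $F\succ F'$.
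\end{lemma}

\begin{proof}
We define carriers $C\subseteq D$ on the barycentric subdivision of $K$. Consider a chain $\tau=(F_0\subsetneq\cdots\subsetneq F_k)$. If $\diam(F_k)<\delta$, let $C(\tau)$ and $D(\tau)$ both be the closed simplex $F_k$. Otherwise let $F_i$ be the first term of diameter $\delta$, and put
\[
C(\tau)=\rips_{<\delta}(L(F_i)),\qquad D(\tau)=\rips_\delta(L(F_i)).
\]
All these complexes are contractible. They can only shrink on passing to a subchain, because $F_k\subseteq L(F_i)$ and $L(F_j)\subseteq L(F_i)$ for $j\ge i$.

The inclusion of $K$ is carried by $D$, and its restriction to $K\cap\rips_{<\delta}(X)$ is carried by $C$. Extend this restriction to a map $g$ on $K$ carried by $C$. Applying the Carrier Lemma to $D$ gives the required homotopy to $g$. Let $K^+$ be the smallest subcomplex containing the compact set $g(K)$. A simplex $F'$ of $K^+$ not in $K$ lies in $\rips_{<\delta}(L(F))$ for some simplex $F$ of $K$ of diameter $\delta$, and then $F\succ F'$.
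\end{proof}

\begin{theorem}\label{thm:main}
Suppose $X$ satisfies the Chain Criterion and the Lens Criterion in the range $I\subseteq(0,\infty)$. Then $\rips_t(X)\to\rips_s(X)$ is a homotopy equivalence whenever $t<s$ and $(t,s]\subseteq I$, and $\rips_t(X)$ is contractible whenever $(t,\infty)\subseteq I$.
\end{theorem}

\begin{proof}
We treat the second statement as the case $s=\infty$ of the first. By Whitehead's Theorem, it suffices to homotope any map $(D^k,\partial D^k)\to(\rips_s(X),\rips_t(X))$, $k\ge0$, into $\rips_t(X)$ relative to $\partial D^k$. Its image lies in a finite subcomplex $K_0$. Given $K_i$, let $\delta_i$ be the largest diameter of its simplices. As long as $\delta_i>t$, apply Lemma~\ref{lem:push} at scale $\delta_i$ to move the map into $K_{i+1}=K_i^+$. These homotopies are stationary on $\partial D^k$, so we only need to show that the process stops.

Suppose it does not, so that $\delta_0>\delta_1>\cdots>t$. Consider the infinite set of simplices of diameter greater than $t$ that occur in some $K_i$. If such a simplex $F'$ first occurs in $K_{i+1}$, choose as its \emph{parent} a simplex $F$ of $K_i$ with $\diam(F)=\delta_i$ and $F\succ F'$. This gives a forest whose finitely many roots lie in $K_0$. Each $F$ has finitely many children, since they all lie in $K_{i+1}$ for the unique $i$, if any, with $\delta_i=\diam(F)$. By K\H{o}nig's Lemma there is an infinite branch, contrary to the Chain Criterion.
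\end{proof}

Some chain condition is needed. The real line satisfies the Lens Criterion in the range $(0,\infty)$, with midpoints as cone points, but $\rips_0(\R)$ is discrete.

\subsection{Comparison with descending links}\label{sec:compare}

The descending link of a simplex $S$ in \cite{Zar22,Zar26} is the join of the order complexes of two posets: the faces of $S$ of smaller diameter, and the proper cofaces of $S$ of the same diameter.

\begin{proposition}\label{prop:compare}
If balls in $X$ are finite and every simplex of diameter $\delta>0$ has contractible descending link, then the Lens Criterion holds at scale $\delta$.
\end{proposition}

\begin{proof}
Let $\diam(F)=\delta$, and regard $L=L(F)$ as a finite metric space. Let $S\subseteq L$ have diameter $\delta$. If $F\subseteq S$ then $L(S)\subseteq L$, so $S$ has the same descending link in $L$ as in $X$. Otherwise choose $f\in F\setminus S$. Every point of $L$ is within $\delta$ of $f$, so the inclusions $\widetilde S\subseteq\widetilde S\cup\{f\}\supseteq S\cup\{f\}$ contract the coface poset of $S$ in $L$. Thus all descending links in $L$ at diameter $\delta$ are contractible. By the Morse Lemma \cite[Corollary~1.11]{Zar22}, $\rips_{<\delta}(L)$ is then homotopy equivalent to the cone $\rips_\delta(L)$.
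\end{proof}

The Link Criterion makes descending links contractible \cite[Lemma~3.4]{Zar22}. So do the hypotheses of \cite[Theorem~3.1]{Zar26}, by the proof of that theorem, and these hypotheses force integer distances and finite balls. Hence Observation~\ref{obs:morse} and Proposition~\ref{prop:compare} show that Theorem~\ref{thm:main} implies both results.

\begin{example}
Give $X=\{0,1,2,3\}$ the metric $\min\{|i-j|,2\}$. At scale $2$ every lens is $X$, and $\rips_{<2}(X)$ is a path, so the Lens Criterion holds. Applied to $F=X$, each of the two earlier criteria would require a point at distance less than $2$ from all of $X$. There is no such point.
\end{example}

\section{Examples: CAT(0) cube complexes}\label{sec:cube}

Let $\X$ be a CAT(0) cube complex with vertex set $X$. We give each cube the $\ell^1$ metric and write $d$ for the resulting path metric. Balls in this section are taken in $\X$. We use the following standard facts; see \cite{Sag95,Che00,Bow}.
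\begin{enumerate}
\item On $X$, the metric $d$ is the edge path metric, and counts separating hyperplanes. The distance to a vertex is affine on each cube.
\item Order the hyperplanes separating vertices $x$ and $y$ by declaring $h<h'$ if $h$ separates $x$ from $h'$. Every downward closed subset is the set of all hyperplanes separating $x$ from some vertex.
\item Every finite set lies in a finite convex subcomplex. A convex subcomplex $\mathfrak A$ is an isometrically embedded CAT(0) cube complex. Each $z\in X$ has a \emph{gate} in $\mathfrak A$, a vertex $z'$ with $d(z,p)=d(z,z')+d(z',p)$ for all $p\in\mathfrak A$.
\item If $\X$ is finite and is not a cube, it is the union of two proper convex subcomplexes. (Take disjoint hyperplanes $h,h'$. Use the largest subcomplex inside the halfspace of $h$ containing $h'$, and the smallest subcomplex containing the other halfspace.)
\item The cubical subdivision of $\X$ is, after rescaling, a CAT(0) cube complex in which each hyperplane has been replaced by two disjoint parallel ones.
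\end{enumerate}

Call a point \emph{dyadic} if it is a vertex of some iterated cubical subdivision. The first lemma provides a substitute for straight line segments. It is an $\ell^1$ counterpart of the Busemann convexity of $\ell^p$ metrics proved by Haettel--Hoda--Petyt \cite{HHP}, and we give a direct combinatorial proof.

\begin{lemma}\label{lem:paths}
Suppose $\X$ is finite, and let $x,y$ be dyadic. There is a path $\gamma\colon[0,1]\to\X$ from $x$ to $y$, taking dyadic rationals to dyadic points, such that
\[
d(\gamma(\theta),z)\le(1-\theta)\,d(x,z)+\theta\, d(y,z)\qquad\text{for all }\theta\in[0,1],\ z\in\X.
\]
\end{lemma}

\begin{proof}
We first find a dyadic point $m$ with
\begin{equation}\label{eq:mid}
2d(m,z)\le d(x,z)+d(y,z)\qquad\text{for all }z\in\X.
\end{equation}
Subdivide until $x$ and $y$ are vertices, and then once more. Now the poset $P$ of hyperplanes separating $x$ and $y$ can be partitioned into comparable pairs. Fix a strictly increasing function $\ell\colon P\to\Z$. Among all such partitions, choose one minimizing $\sum_{h\in M}\ell(h)$, where $M$ is the set of smaller members of the pairs.

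The set $M$ is downward closed. Indeed, suppose $b<c$ with $c\in M$ and $b\notin M$, and let $a<b$ and $c<e$ be the pairs containing them. Replacing these by $a<c$ and $b<e$ would replace $c$ by $b$ in $M$ and lower the sum.

Let $m$ be the vertex corresponding to $M$ under (2). By (1), it suffices to check \eqref{eq:mid} at vertices $z$. A hyperplane outside $P$ has $x,y,m$ on one side, so it contributes equally to both sides of \eqref{eq:mid}. A pair $h<h'$ of the partition contributes $2$ to the right side. Since $m$ lies between the disjoint hyperplanes $h$ and $h'$, at most one of them separates $m$ from $z$. So the pair contributes at most $2$ to the left side, proving \eqref{eq:mid}.

Taking $z=x$ and $z=y$ shows that $m$ is a midpoint of $x$ and $y$. Set $\gamma(1/2)=m$ and keep bisecting. This defines a Lipschitz map on the dyadic rationals satisfying the desired inequality, and it extends to $[0,1]$ by continuity.
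\end{proof}

\begin{lemma}\label{lem:balls}
If $\X$ is finite, then every non-empty intersection $U$ of finitely many open balls centered at vertices is contractible.
\end{lemma}

\begin{proof}
Since $U$ is open, each of its points can be joined within $U$ to a dyadic point. Lemma~\ref{lem:paths} then shows that $U$ is connected.

Now induct on the number of vertices. If $\X$ is a cube then $U$ is convex by (1). Otherwise write $\X=\mathfrak A\cup\mathfrak B$ as in (4). By the gate property, the intersections of $U$ with $\mathfrak A$, $\mathfrak B$ and $\mathfrak A\cap\mathfrak B$ are intersections of open balls centered at vertices of these smaller complexes. Each is therefore empty or contractible. If one of the first two is empty, we are done. Otherwise the third is non-empty, because $U$ is connected. As $U$ is open in a polyhedron, it has a triangulation in which the three sets are subcomplexes. It is then a union of two contractible subcomplexes with contractible intersection, and so is contractible.
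\end{proof}

Next we extend Bohnenblust's form of Jung's Theorem \cite{Boh38} from normed spaces to cube complexes. The relevance of such estimates to our problem was discovered by Virk \cite{Vir25}. The Helly-type reduction to $n+1$ points is classical; compare \cite{CL10,Zar26}.

\begin{lemma}\label{lem:jung}
Suppose $\X$ is finite of dimension at most $n$, where $n\ge1$. If $S\subseteq X$ has diameter at most $t$ and $r>nt/(n+1)$, then $\bigcap_{s\in S}B_r(s)\ne\emptyset$.
\end{lemma}

\begin{proof}
First let $S=\{s_1,\dots,s_j\}$ with $j\le n+1$. Start at $s_1$, and for $i=2,\dots,j$ move toward $s_i$ along a path from Lemma~\ref{lem:paths}, stopping at a dyadic time close to $1/i$. We reach a point $p$ with $d(p,z)\le\sum_i\alpha_id(s_i,z)$ for all $z$, where the weights $\alpha_i$ sum to $1$ and are as close to $1/j$ as we wish. Then $d(p,s_i)\le(1-\alpha_i)t<r$ for each $i$.

Now let $S$ be a minimal counterexample, so $|S|\ge n+2$. By Lemma~\ref{lem:balls} and the Nerve Theorem, $V=\bigcup_{s\in S}B_r(s)$ is homotopy equivalent to a sphere of dimension $j=|S|-2\ge n$. However, each compact subset of $V$ lies in a subcomplex $Z\subseteq V$ of an iterated subdivision of $\X$. Since $\X$ is contractible of dimension at most $n$, we have $H_j(Z)\cong H_{j+1}(\X,Z)=0$. Hence $H_j(V)=0$, a contradiction.
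\end{proof}

We now compare a Vietoris--Rips complex with the ambient space, in the spirit of Hausmann \cite{Hau95}. The following statement covers both the lenses in $X$ and $X$ itself.

\begin{proposition}\label{prop:cube}
Suppose $\dim\X\le n$. Let $1\le n\le k\le t$ be integers with
\begin{equation}\label{eq:range}
\frac{nt}{n+1}+\frac n2<k+1.
\end{equation}
Let $F\subseteq X$ be a finite, possibly empty, set of diameter at most $t$, and let $Y$ be the set of vertices within $t$ of every point of $F$. Then $\rips_k(Y)$ is contractible.
\end{proposition}

\begin{proof}
The union of $F$ with any finite subset of $Y$ lies in a finite convex subcomplex. By compactness of spheres and Whitehead's Theorem, we may therefore assume that $\X$ is finite. Choose $r>nt/(n+1)$ and $0<\varepsilon<1/2$ with $r+n/2+\varepsilon\le k+1$. For $S\subseteq X$ put $U(S)=\bigcap_{s\in S}B_r(s)$, with $U(\emptyset)=\X$. By Lemmas~\ref{lem:balls} and~\ref{lem:jung}, $U(S)$ is contractible whenever $\diam(S)\le t$.

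For $p\in\X$ let $A(p)=X\cap B_{n/2+\varepsilon}(p)$. This set is non-empty. Its diameter is an integer less than $n+1$, so it is a simplex of $\rips_k(X)$. Let $g(p)$ be the point of this simplex whose barycentric coordinate at $v$ is proportional to $n/2+\varepsilon-d(p,v)$. This defines a continuous map $g\colon\X\to\rips_k(X)$.

If $p\in U(S)$, $v\in A(p)$ and $s\in S$, then $d(v,s)<k+1$, and so $d(v,s)\le k$. It follows that $g$ maps $U(F)$ into $\rips_k(Y)$, so in particular $Y\ne\emptyset$. It also follows that, for each simplex $\sigma$ of $\rips_k(Y)$, the map $g$ sends $U(F\cup\sigma)$ into the closed star $\st(\sigma)$ of $\sigma$ in $\rips_k(Y)$.

For every such $\sigma$ we have $\diam(F\cup\sigma)\le t$. Hence
\[
(\sigma_0\subsetneq\cdots\subsetneq\sigma_j)\mapsto U(F\cup\sigma_0)
\]
is a carrier on the barycentric subdivision of $\rips_k(Y)$. Let $f\colon\rips_k(Y)\to U(F)$ be a map that it carries. Both $g\circ f$ and the identity are carried by $(\sigma_0\subsetneq\cdots\subsetneq\sigma_j)\mapsto\st(\sigma_0)$, so they are homotopic. Since $U(F)$ is contractible, the identity of $\rips_k(Y)$ is nullhomotopic.
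\end{proof}

\begin{theorem}\label{thm:cube}
Let $X$ be the vertex set of a CAT(0) cube complex of dimension at most $n$, where $n\ge1$, with the edge path metric. Then $X$ satisfies the Chain and Lens Criteria in the range $(\binom{n+1}2,\infty)$. Moreover, $\rips_t(X)$ is contractible for all $t\ge\max\{n,\binom n2\}$.
\end{theorem}

\begin{proof}
Distances are integers, so the Chain Criterion holds and only integer scales matter. If $t>\binom{n+1}2$, then $k=t-1$ is at least $n$ and satisfies \eqref{eq:range}. Proposition~\ref{prop:cube} thus gives the Lens Criterion at scale $t$.

Theorem~\ref{thm:main} now gives contractibility for $t\ge\binom{n+1}2$. For the sharper bound, apply Proposition~\ref{prop:cube} with $F=\emptyset$ and $k=t$. In this case \eqref{eq:range} reads $t>(n+1)(n-2)/2=\binom n2-1$.
\end{proof}

\section{Sharpness: Integer lattices}\label{sec:lower}

Throughout this section $\Z^n$ has the $\ell^1$ metric. We will detect homology by finding the boundary of a cross-polytope, one of whose facets is a maximal simplex of the surrounding complex. This method was applied to hypercubes by Adams--Virk \cite{AV}, and combined with Hadamard matrices by Briggs--Feng--Wells \cite{BFW}. The rows of a Hadamard matrix give a maximal simplex in a hypercube, at a scale that is linear in the dimension. Stretching the cube raises the scale, but creates lattice points inside the simplex. We prevent this with two devices, one built from codes and one from divisibility, and carry out the argument in the fixed set of a $2$-group.

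\subsection{Switches}

Give $\F_2^N$ the Hamming metric. For a subgroup $G\le\F_2^N$ and a coset $y\in\F_2^N/G$, let $\varphi(y)$ be the largest Hamming weight of an element of $y$. Then $\varphi(y+y')$ is the largest distance between a point of $y$ and a point of $y'$.

\begin{definition}[Switch]
A \emph{switch} of dimension $N$ and gap $m\ge1$ consists of such a subgroup $G$ and a coset $z$ with the following properties:
\begin{itemize}
\item[(S1)] $\varphi(z)=\varphi(0)+m$;
\item[(S2)] $\varphi(y)+\varphi(y+z)\ge\varphi(0)+\varphi(z)$ for all $y$;
\item[(S3)] $\max\{\varphi(y),\varphi(y+z)\}>\varphi(z)$ for all $y\notin\{0,z\}$.
\end{itemize}
\end{definition}

One can think of a switch as an edge of length $m$ whose only available positions are its two ends. The quadratic growth in Theorem~\ref{thm:lower} comes from the linear bound in the next lemma.

\begin{lemma}\label{lem:switch}
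There is a constant $C$ such that for every integer $m\ge1$ there is a switch of gap $m$ and dimension at most $Cm$.
\end{lemma}

\begin{proof}
\emph{Step 1: a code.} Put $Q=2^{24}$, and let $k$ be a large multiple of $36$. Consider a uniformly random $(7k/12)\times k$ matrix over $\F_Q$. For $T\subseteq[k]=\{1,\dots,k\}$ let $\rk(T)$ be the rank of the columns in $T$.

For $j\le a\le b$, a random $a\times b$ matrix has rank at most $a-j$ with probability at most $\binom aj Q^{-j(b-a+j)}$, since some $j$ rows must lie in the span of the others. Apply this with $j=k/36$ to each set of columns, and with $j=1$ to the first and second halves of the columns, transposing where needed. The total probability is at most $4^kQ^{-(k/36)^2}+kQ^{-k/12}$, which tends to $0$. So for large $k$ there is a matrix in which each half is linearly independent and $\rk(T)\ge\min\{|T|,7k/12\}-k/36$ for all $T$. The first property gives $\rk(T)\ge|T|/2$ for all $T$.

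Let $E\le\F_Q^k$ be the row space and $E|_T$ its projection to $\F_Q^T$. Write $\dist$ for Hamming distance over the alphabet $\F_Q$, and define
\[
\rho(T)=\max_{v\in\F_Q^T}\dist(v,E|_T),\qquad\kappa(T)=|T|-2\rho(T).
\]
Any word agrees with an element of $E|_T$ on a set of $\rk(T)$ independent columns, so $\rho(T)\le|T|-\rk(T)$. Therefore
\begin{equation}\label{eq:kappa}
\kappa(T)\ge0\qquad\text{and}\qquad\kappa(T)\ge\min\{|T|,\,7k/6-|T|\}-k/18.
\end{equation}
In the other direction, a Hamming ball of radius $\rho$ in $\F_Q^k$ has at most $2^kQ^\rho$ points. Hence $Q^k\le Q^{7k/12}2^kQ^{\rho([k])}$, which gives $\rho([k])\ge3k/8$ and $\kappa([k])\le k/4$.

Let $m_0$ be the minimum of $\kappa$ over sets of size at least $k/3$, and let $T_0$ be a smallest such set attaining it. Then $k/9\le m_0\le k/4$. If $k/3\le|T|\le2k/3$ then \eqref{eq:kappa} gives $\kappa(T)\ge5k/18>k/4$, so we must have $|T_0|>2k/3$. When $T_0$ is split into two non-empty parts, one part therefore has size at least $k/3$. By the choice of $T_0$,
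\begin{equation}\label{eq:split}
\max\{\kappa(T),\kappa(T_0\setminus T)\}>m_0\qquad\text{whenever }\emptyset\ne T\subsetneq T_0.
\end{equation}

Choose $v_0\in\F_Q^{T_0}$ at distance $\rho(T_0)$ from $E|_{T_0}$. Let $E'\supseteq E|_{T_0}$ be an additive subgroup of $\F_Q^{T_0}$ that is maximal subject to $\dist(v_0,E')=\rho(T_0)$. In characteristic $2$ the set $E'\cup(v+E')$ is always a subgroup, so
\begin{equation}\label{eq:hole}
\dist(v_0+v,E')<\rho(T_0)\qquad\text{for all }v\notin E'.
\end{equation}

\emph{Step 2: a switch of gap $m_0$.} Let $\pi\colon\F_2^{Q+1}\to\F_Q\times\F_2$ be the additive map sending the basis vectors to the elements $(a,1)$, $a\in\F_Q$, with $(0,1)$ used twice and the others once. The least weight in $\pi^{-1}(a,b)$ is $1$ if $b=1$, is $0$ if $(a,b)=(0,0)$, and is $2$ otherwise. The all-ones vector maps to $(0,1)$. Taking complements, we find that the largest weight in $\pi^{-1}(a,b)$ is
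\[
Q\ \text{ if }b=0,\qquad Q+1\ \text{ if }(a,b)=(0,1),\qquad Q-1\ \text{ otherwise.}
\]

Let $N=(Q+1)|T_0|$. Using one copy of $\pi$ for each element of $T_0$ gives a surjection $\F_2^N\to\F_Q^{T_0}\times\F_2^{T_0}$. Let $G$ be the preimage of $E'\times\{0\}$. A coset of $G$ is then a pair $(v,T)$, with $v$ defined modulo $E'$ and $T\subseteq T_0$. Summing the largest weights above, and maximizing over $v+E'$, we get $\varphi(0)=Q|T_0|$ and
\[
\varphi(v,T)-\varphi(0)=|T|-2\dist(v|_T,E'|_T)\ \ge\ \kappa(T)\ \ge\ 0.
\]
Take $z=(v_0,T_0)$. Then (S1) holds with gap $m_0$. Property (S3) for $y=(v,T)$ follows from \eqref{eq:split} if $\emptyset\ne T\ne T_0$, and from \eqref{eq:hole} if $T=\emptyset$. The case $T=T_0$ follows by exchanging $y$ and $y+z$. Finally, (S2) follows from (S3) and the inequality $\varphi\ge\varphi(0)$.

\emph{Step 3: lowering the gap.} Given a switch of gap at least $2$, add two coordinates and replace $G$ by $G\times\{00,11\}$. The cosets are now pairs $(y,b)$ with $b\in\{0,1\}$, and the largest weight is $\varphi'(y,b)=\varphi(y)+2-b$. Take $z'=(z,1)$. The gap drops by one, and both sides of (S2) increase by $3$. Property (S3) is inherited when $y\notin\{0,z\}$. It holds for the remaining cosets $(0,1)$ and $(z,0)$ because $\varphi'(z,0)>\varphi'(z')$.

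Given $m$, take the least sufficiently large multiple $k$ of $36$ with $k\ge9m$. Then $m\le m_0\le k/4$. After $m_0-m$ applications of Step~3 we have a switch of gap $m$ and dimension at most $(Q+2)k=O(m)$.
\end{proof}

\subsection{Frames}

Fix $h\ge12$ such that $h-1$ is a prime congruent to $3$ modulo $8$. Then $h=4m$ with $m$ odd. Let $q$ be the power of $2$ with $h<q<2h$, and put
\[
W=mq=\operatorname{lcm}(h,q).
\]
For a matrix $A$ with $q$ rows, $\ell$ columns and entries $\pm1$, and a positive integer $w$, define the box
\[
P(A,w)=\{p\in\Z^\ell\mid |p_i|\le w\text{ and }p_i\equiv w \bmod 2\text{ for all }i\}.
\]
Call $(A,w)$ a \emph{frame} if $\ell\le2q$ and $wAA^{\mathsf T}=WI$. In this case $w\ell=W$.

\begin{lemma}\label{lem:frames}
There are six frames with the following property. If $\lambda\in\R^q$ and $W\lambda\in A\cdot P(A,w)$ for each of the six, then $\lambda\in\Z^q$.
\end{lemma}

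\begin{proof}
A \emph{skew Hadamard matrix} of order $a$ is an $a\times a$ matrix $H$ with entries $\pm1$ such that $HH^{\mathsf T}=aI$ and $H+H^{\mathsf T}=2I$. Paley's construction \cite{Pal33} gives one whenever $a-1$ is a prime congruent to $3$ modulo $4$. The doubling $H\mapsto\left(\begin{smallmatrix}H&H\\-H^{\mathsf T}&H^{\mathsf T}\end{smallmatrix}\right)$ gives one for every power of $2$. For such a matrix and integer vectors $p,p'$,
\begin{equation}\label{eq:skew}
\text{if }v=Hp=H^{\mathsf T}p'\text{ and }p\equiv p'\bmod2,\text{ then }v\in a\Z^a,
\end{equation}
because $2v=H^{\mathsf T}v+Hv=a(p+p')$.

Let $H$ and $K$ be skew Hadamard matrices of orders $q$ and $h$. The first two frames are $(H,m)$ and $(H^{\mathsf T},m)$. By \eqref{eq:skew} they force $W\lambda\in q\Z^q$.

The third frame consists of the first $q$ rows of $\left(\begin{smallmatrix}K&K\\K&-K\end{smallmatrix}\right)$, with $w=q/8$. The fourth is the same with $K^{\mathsf T}$ in place of $K$. Let $v$ consist of the first $h$ entries of $W\lambda$. The sum of the two halves of a vector in $P(A,w)$ has even entries, so these frames give $v=Kp=K^{\mathsf T}p'$ with $p,p'\in2\Z^h$. Thus $v\in h\Z^h$.

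The last two frames are the third and fourth with the order of the rows reversed. They force the last $h$ entries of $W\lambda$ to be divisible by $h$. Since $q<2h$, every entry of $W\lambda$ is now divisible by both $q$ and $h$, and hence by $W$.
\end{proof}

\subsection{A cycle in the fixed set}

We assign a pair $(A_u,w_u)$ to each $u\in\F_2^4$. Call $u$ \emph{special} if it is $0$ or one of the basis vectors $e_1,\dots,e_4$. To the eleven non-special $u$, assign frames from Lemma~\ref{lem:frames}, using each at least once. For special $u$, let $w_u=m$, and obtain $A_u$ from a Hadamard matrix of order $q$ with an all-ones column by deleting that column. Then the columns of $A_u$ each sum to zero, and $w_uA_uA_u^{\mathsf T}=WI-mJ$, where $J$ is the all-ones matrix. If $\ell_u$ denotes the number of columns of $A_u$, then
\begin{equation}\label{eq:total}
\sum_{u\in\F_2^4}w_u\ell_u=16W-5m.
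\end{equation}

Fix a switch $(G,z)$ of gap $m$ and dimension $N\le Cm$. Define
\[
B=\prod_{u\in\F_2^4}P(A_u,w_u)\times(\F_2^N)^4,\qquad t=8W+4\varphi(0).
\]
Give each $P(A_u,w_u)$ half of the $\ell^1$ metric, each $\F_2^N$ the Hamming metric, and $B$ the sum of these metrics. Then $B$ is isometric to a product of at most $32q+4N\le(256+4C)m$ intervals in $\Z$.

The $2$-group $G^4$ acts on $B$ by translating the Hamming factors. An orbit is a pair $o=(p,y)$, where $p=(p_u)_u$ and $y=(y_1,\dots,y_4)$ is a tuple of cosets. The largest distance between points of two orbits is
\[
D\big((p,y),(p',y')\big)=\tfrac12\|p-p'\|_1+\sum_{i=1}^4\varphi(y_i+y_i').
\]
In particular every orbit has diameter $4\varphi(0)\le t$. A point of $\rips_t(B)$ is fixed exactly when its barycentric coordinates are constant on orbits. The fixed set is therefore homeomorphic to the flag complex $\Phi$ whose vertices are the orbits, with $o$ and $o'$ adjacent when $D(o,o')\le t$.

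\begin{proposition}\label{prop:cycle}
We have $H_{16q-1}(\Phi;\F_2)\ne0$.
\end{proposition}

\begin{proof}
For $x\in\F_2^4$ and $j\in[q]$, let $s_{x,j}$ be the orbit in which $p_u$ is $(-1)^{u\cdot x}w_u$ times the $j$th row of $A_u$, and $y_i=x_iz$. For an arbitrary orbit $o=(p,y)$, put
\[
v_u=A_up_u,\qquad\alpha_i=\varphi(y_i)+\varphi(y_i+z)-\varphi(0)-\varphi(z),\qquad\beta_i=\varphi(y_i+z)-\varphi(y_i).
\]
Then $\alpha_i\ge0$ by (S2), and for $\xi\in\F_2$ property (S1) gives
\begin{equation}\label{eq:phi}
2\varphi(y_i+\xi z)=2\varphi(0)+m+\alpha_i-(-1)^\xi\beta_i.
\end{equation}
Define $a_o(x,j)=2(t-D(o,s_{x,j}))$. We have $|b-\epsilon w|=w-\epsilon b$ whenever $|b|\le w$ and $\epsilon=\pm1$. Combining this with \eqref{eq:total} and \eqref{eq:phi} yields
\begin{equation}\label{eq:slack}
a_o(x,j)=m-\sum_{i=1}^4\alpha_i+\sum_{i=1}^4(-1)^{x_i}\beta_i+\sum_{u\in\F_2^4}(-1)^{u\cdot x}v_u(j).
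\end{equation}

\emph{A cross-polytope.} For $o=s_{x',j'}$ we have $\alpha_i=0$, $\beta_i=(-1)^{x_i'}m$, and
\[
v_u(j)=(-1)^{u\cdot x'}\big(W\,\mathbf 1_{j=j'}-m\,\mathbf 1_{u\text{ special}}\big).
\]
The terms involving $m$ in \eqref{eq:slack} cancel. Thus $a_o$ equals $16W$ at $(x',j')$ and vanishes elsewhere. In particular the $16q$ orbits $s_{x,j}$ are distinct and span a simplex $\Sigma$ of $\Phi$.

The involution $(p,y)^*=(-p,(y_i+z)_i)$ preserves $D$ and each $\alpha_i$, and negates each $\beta_i$ and $v_u$. So for $o=s_{x',j'}$ we have $a_{o^*}=2m-a_o$, which is negative at $(x',j')$ and positive elsewhere. Hence the $32q$ orbits $s_{x,j}$ and $s_{x,j}^*$ are distinct, and the only non-adjacent pairs among them are the pairs $\{s_{x,j},s_{x,j}^*\}$. They span the boundary of a cross-polytope, whose mod $2$ fundamental cycle contains $\Sigma$. This cycle is not a boundary if $\Sigma$ is a maximal simplex of $\Phi$, which we now prove.

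\emph{Maximality.} Suppose $a_o\ge0$ everywhere. We must show that $o\in\Sigma$. Fix $i$ and $\xi$, and average \eqref{eq:slack} over all $j$ and all $x$ with $x_i=\xi$. For $u\notin\{0,e_i\}$ the sign $(-1)^{u\cdot x}$ averages to zero, and for $u\in\{0,e_i\}$ the entries of $v_u$ sum to zero. So the average is
\begin{equation}\label{eq:avg}
m-(\alpha_1+\dots+\alpha_4)+(-1)^\xi\beta_i.
\end{equation}
This is non-negative, as is each of $\alpha_1,\dots,\alpha_4$. By \eqref{eq:phi},
\[
2\big(\varphi(z)-\varphi(y_i+\xi z)\big)=m-\alpha_i+(-1)^\xi\beta_i\ge0
\]
for both values of $\xi$. Now (S3) forces $y_i=x_i'z$ for some $x'\in\F_2^4$ and all $i$.

It follows that $\alpha_i=0$ and $\beta_i=(-1)^{x_i'}m$, so the average \eqref{eq:avg} vanishes when $\xi\ne x_i'$. Since $a_o\ge0$, we get $a_o(x,j)=0$ whenever $x\ne x'$. Put $\lambda_j=a_o(x',j)/(16W)\ge0$. The average of \eqref{eq:slack} over all $(x,j)$ is $m=W/q$, so $\sum_j\lambda_j=1$. For non-special $u$, multiplying \eqref{eq:slack} by $(-1)^{u\cdot x}$ and averaging over $x$ gives
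\[
A_up_u=v_u=(-1)^{u\cdot x'}W\lambda.
\]
Each box is symmetric about the origin, so Lemma~\ref{lem:frames} shows that $\lambda$ is integral. Hence $\lambda_{j'}=1$ for some $j'$. This means that $D(o,s_{x',j'})=t-8W=4\varphi(0)$. The two orbits have the same $y$-component, so their $p$-components are at distance zero. Thus $o=s_{x',j'}$.
\end{proof}

\begin{theorem}\label{thm:lower}
There is a constant $c>0$ such that, for every sufficiently large $n$, there is an integer $t\ge cn^2$ with $\widetilde H_*(\rips_t(\Z^n);\F_2)\ne0$.
\end{theorem}

\begin{proof}
Put $C'=256+4C$. By the prime number theorem for arithmetic progressions, for all large $n$ we can choose $h=4m$ as above with $n/(2C')\le m\le n/C'$. Then $B$ is isometric to a box in $\Z^n$, and truncating each coordinate is a $1$-Lipschitz retraction onto this box. By Proposition~\ref{prop:cycle} and Smith's Theorem, $\rips_t(B)$ is not $\F_2$-acyclic, so neither is $\rips_t(\Z^n)$. Finally, $t\ge8mq>32m^2\ge8n^2/(C')^2$.
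\end{proof}

\section{Application: Geometric group theory}\label{sec:groups}

Let $\Gamma$ be a finite simplicial graph whose largest clique has $n\ge1$ vertices. Give the right-angled Artin group $A_\Gamma$ and the right-angled Coxeter group $W_\Gamma$ their standard word metrics.

\begin{corollary}\label{cor:raag}
The complexes $\rips_t(A_\Gamma)$ and $\rips_t(W_\Gamma)$ are contractible for all $t\ge\max\{n,\binom n2\}$. If $t_\Gamma$ is the least integer such that $\rips_t(A_\Gamma)$ is contractible for all $t\ge t_\Gamma$, then
\[
\max\{n,c_0n^2\}\le t_\Gamma\le\max\Big\{n,\binom n2\Big\}
\]
for an absolute constant $c_0>0$.
\end{corollary}

\begin{proof}
The two groups are the vertex sets of $n$-dimensional CAT(0) cube complexes, namely the universal cover of the Salvetti complex and the Davis complex. Theorem~\ref{thm:cube} gives the first claim and the upper bound.

Killing the generators outside a largest clique is a $1$-Lipschitz retraction $A_\Gamma\to\Z^n$, and $\Z^n$ retracts further onto $\{0,1\}^n$. The complex $\rips_{n-1}(\{0,1\}^n)$ is the boundary of a cross-polytope, so $t_\Gamma\ge n$. Theorem~\ref{thm:lower} gives $t_\Gamma\ge cn^2$ for large $n$, and decreasing the constant accounts for the remaining $n$.
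\end{proof}

Thus the prediction $t_\Gamma=n$ of \cite{HZ} is true for all right-angled Artin groups of dimension at most $3$, and false for all those of sufficiently large dimension. The constant produced in Section~\ref{sec:lower} is very small, and we do not know the least $n$ for which Zaremsky's conjecture on $\Z^n$ fails. By \cite{GSS} it is at least $6$.

\end{document}
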